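\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent}{\hfill$\triangle$\par\medskip}

\begin{document}

\title{\textbf{Decomposing graphs of arbitrary degree\\ whose cycles are all separating}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that every connected graph in which all cycles are
  separating has a spanning tree whose leaves have degree at most two
  in the graph, and that one edge of the tree can be prescribed. This
  extends Ma's recent solution of the 2- and 3-Decomposition
  Conjectures from subcubic graphs to all graphs. We also show that
  such a graph has a spanning tree containing at least
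  $\lfloor d(v)/2\rfloor$ edges at every vertex $v$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs in this paper are finite; parallel edges are allowed, but loops
are not. A \emph{decomposition} of a graph $G$ is a family of
subgraphs, some of which may be empty, such that each edge of $G$ lies
in exactly one of them. A graph is \emph{even} if all its degrees are
even, and \emph{subcubic} if they are at most $3$. A cycle $C$ of a
connected graph $G$ is \emph{separating} if deleting the edges of $C$
disconnects $G$.

Hoffmann-Ostenhof \cite{Hof} conjectured that connected cubic graphs
can always be decomposed into a spanning tree, a $2$-regular subgraph
and a matching. This is the \emph{3-Decomposition Conjecture} (3DC).
After work of Ozeki and Ye \cite{OY} on the $3$-connected case,
Hoffmann-Ostenhof, Kaiser and Ozeki \cite{HKO} proved it for all
planar graphs. Their main theorem says that if all cycles of a
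connected subcubic plane graph are separating, then the graph
decomposes into a spanning tree and a matching. The same statement
without planarity is the \emph{2-Decomposition Conjecture} (2DC),
which is equivalent to the 3DC \cite{HKO}. Both conjectures were
recently proved by Ma \cite{Ma}.

For graphs of arbitrary degree, the closest result we know is due to
Lyngsie and Merker \cite{LM}: every connected simple graph decomposes
into a spanning tree, an even subgraph and a star forest. It does not
contain the 3DC, because the centre of a large star may be a leaf of
the tree.

In a subcubic graph, the edges outside a spanning tree form a matching
precisely when no vertex of degree $3$ is a leaf of the tree. Our main
result is that the 2DC, read in this way, needs no bound on the
degrees.

\begin{thm}\label{main}
  Let $G$ be a connected graph in which every cycle is separating.
  Then $G$ has a spanning tree $T$ such that every leaf of $T$ has
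  degree at most $2$ in $G$. Moreover, $T$ can be chosen to contain
  any one prescribed edge of $G$.
\end{thm}

For subcubic $G$, the first assertion is Ma's theorem. The second was
proved in \cite{HKO} for $2$-edge-connected subcubic plane graphs and
an edge with ends of degrees $2$ and $3$. Two edges cannot be
prescribed: take $K_4$ minus an edge, and the two edges at one of its
vertices of degree $2$. Theorem~\ref{main} yields the following
extension of the 3DC to all graphs.

\begin{cor}\label{cor:all}
  Every connected graph $G$ can be decomposed into a spanning tree
  $T$, an even subgraph and a forest $F$ so that each leaf of $T$ is
  incident with at most one edge of $F$. If $G$ has maximum degree at
  most $4$, then $F$ is a union of disjoint paths whose inner vertices
  have degree $4$ in $G$.
\end{cor}

How many edges can one demand of $T$ at a vertex of degree $d$? All
cycles of $K_{2,d}$ are separating, and its spanning trees have $d+1$
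edges. So each of them has at most $\lceil d/2\rceil$ edges at one of
the two vertices on the small side. In particular, the paths in
Corollary~\ref{cor:all} cannot be replaced by a matching. We expect
that this example is extremal.

\begin{con}\label{con:half}
  Every connected graph $G$ in which every cycle is separating has a
  spanning tree $T$ with $d_T(v)\geq\lceil d_G(v)/2\rceil$ for all
  vertices $v$.
\end{con}

Theorem~\ref{main} proves Conjecture~\ref{con:half} for maximum degree
at most $4$. Our second result proves it for even graphs, and for all
graphs up to the direction of rounding.

\begin{thm}\label{t:half}
  Every connected graph $G$ in which every cycle is separating has a
  spanning tree $T$ with $d_T(v)\geq\lfloor d_G(v)/2\rfloor$ for all
  vertices $v$.
\end{thm}

\begin{cor}\label{cor:half}
  Every connected graph $G$ can be decomposed into a spanning tree
  $T$, an even subgraph and a forest $F$ so that $d_F(v)\leq d_T(v)$
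  if $d_G(v)$ is even, and $d_F(v)\leq d_T(v)+1$ if $d_G(v)$ is odd.
\end{cor}

We have not been able to settle Conjecture~\ref{con:half} in full. The
first open case is maximum degree $5$, and we do not know whether a
single tree can always satisfy both Theorem~\ref{main} and
Theorem~\ref{t:half}.

The outline of the proof of Theorem~\ref{main} follows an idea of Ma
\cite{Ma}: cover the vertices by a forest and disjoint cycles, enlarge
the forest, and rule out leftover cycles by a theorem of Borse and
Waphare \cite{BW}. Ma obtains his covers from perfect matchings of
bridgeless cubic graphs, without using that the cycles are separating.
This is no longer possible when vertices of degree $4$ are present.
For instance, $K_{3,4}$ with one edge subdivided twice has no subgraph
in which all seven original vertices have degree $2$. The main new
step, Lemma~\ref{l:surplus}, shows that if all cycles are separating,
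then the Tutte--Lov\'asz condition for such a subgraph holds with
strict inequality. We do not use Ma's theorem, so we also obtain
another proof of the 3DC.

\section{Preliminary observations}

For disjoint vertex sets or subgraphs $X$ and $Y$, we write $m(X,Y)$
for the number of edges between them. A pair of parallel edges counts
as a cycle. We call a graph \emph{$2$-connected} if it is connected,
contains a cycle and has no cutvertex.

It is convenient to allow disconnected graphs. A cycle $C$ of an
arbitrary graph $G$ is \emph{separating} if $V(C)$ is not contained in
one component of $G-E(C)$; for connected $G$, this agrees with the
earlier definition. As in \cite{Ma}, a graph is \emph{fragile} if all
its cycles are separating. Clearly, subgraphs of fragile graphs are
fragile.

The symbol $\triangle$ closes the proof of a claim inside a longer
argument.

For simple graphs, the first lemma is the theorem of Borse and Waphare
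\cite{BW} mentioned above; see also Thomassen and Toft \cite{TT}. We
give a proof that allows parallel edges.

\begin{lemma}\label{l:BW}
  Let $G$ be a connected fragile graph, and let $K$ be a nonempty
  connected subgraph containing all vertices of degree at most $2$.
  Then $G-E(K)$ is a forest. In particular, $G$ has a vertex of degree
  at most $2$.
\end{lemma}

\begin{proof}
  Suppose that $G-E(K)$ contains a cycle. Choose such a cycle $C$ so
  that the component $L$ of $G-E(C)$ containing $K$ has as many
  vertices as possible. Let $L'$ be another component of $G-E(C)$.
  Since $G$ is connected, both $L$ and $L'$ meet $C$. If $L'$ contains
  a cycle $C'$, then $L\cup C$ is a connected subgraph of $G-E(C')$,
  contrary to the choice of $C$.

  Thus $L'$ is a tree. Its vertices have degree at least $3$ in $G$,
  so it has at least two leaves, and they lie on $C$. Hence $L'$
  contains a path $P$ that meets $C$ exactly in its two distinct ends.
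  These ends divide $C$ into two paths $P_1$ and $P_2$, where $P_1$,
  say, meets $L$. Now $L\cup P_1$ is a connected subgraph of
  $G-E(P\cup P_2)$, so the cycle $P\cup P_2$ contradicts the choice of
  $C$.

  If all degrees were at least $3$, we could take a single vertex for
  $K$, and $G$ would be a forest. This proves the last assertion.
\end{proof}

The next lemma is our source of non-separating cycles. Its proof
resembles that of Gallai's identity for matchings and edge covers.

\begin{lemma}\label{l:split}
  Let $H$ be a connected bipartite graph with parts $X$ and
  $Y\neq\emptyset$, in which every vertex of $X$ has degree $2$ or
  $3$. If
  \[
    \sum_{a\in X}\bigl(d_H(a)-1\bigr)\geq 2|Y|-1,
  \]
  then there is a set $J\subseteq X$ such that $H[J\cup Y]$ is
  connected and $H-J$ contains a cycle.
\end{lemma}

\begin{proof}
  For $I\subseteq X$, let $r(I)=\sum_{a\in I}(d_H(a)-1)$. Among the
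  sets $I$ for which $H[I\cup Y]$ is a forest, choose one with $r(I)$
  maximum. This forest has $|Y|-r(I)$ components. Since $H$ is
  connected, we can add at most $|Y|-r(I)-1$ vertices of $X$ to $I$
  and obtain a set $J$ for which $H[J\cup Y]$ is connected. Then
  \[
    r(J)\leq r(I)+2\bigl(|Y|-r(I)-1\bigr)=2|Y|-2-r(I),
  \]
  and so $r(X\setminus J)\geq r(I)+1$. By the choice of $I$, the graph
  $H-J$ is not a forest.
\end{proof}

Let $g$ and $f$ be integer functions on $V(G)$ with $0\leq g\leq f$. A
\emph{$(g,f)$-factor} of $G$ is a spanning subgraph in which each
vertex $v$ has degree between $g(v)$ and $f(v)$. We write $f(S)$ for
$\sum_{v\in S}f(v)$, and similarly for $g$.

\begin{thm}[Lov\'asz \cite{Lo}]\label{t:Lovasz}
  A graph $G$ has a $(g,f)$-factor if and only if
  \begin{equation}\label{eq:Lovasz}
    f(S)-g(A)+\sum_{a\in A}d_{G-S}(a)-h(A,S)\geq 0
  \end{equation}
  for all disjoint sets $A,S\subseteq V(G)$. Here $h(A,S)$ counts the
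  components $D$ of $G-(A\cup S)$ such that $g=f$ on $V(D)$ and
  $f(V(D))+m(D,A)$ is odd.
\end{thm}

\section{Spanning trees with a prescribed edge}
\label{sec:main}

The main work lies in the $2$-connected case. Until the end of the
proof of Theorem~\ref{t:forest}, we fix a $2$-connected fragile graph
$G_0$ and an edge $e$ of $G_0$. Let $G$ be obtained from $G_0$ by
subdividing $e$ with a new vertex $x$, and let
\[
  W=\{x\}\cup\{v\in V(G): d_G(v)\geq 3\}.
\]
The graph $G$ is $2$-connected. We are looking for a spanning tree of
$G$ with no leaf in $W$.

\begin{observation}\label{obs:G}
  The following hold:
  \begin{enumerate}
  \item[{\upshape (i)}] some vertex of $G$ lies outside $W$,
  \item[{\upshape (ii)}] if $C$ is a cycle of $G$, then
    $V(C)\setminus\{x\}$ is not contained in one component of
    $G-E(C)$,
  \item[{\upshape (iii)}] if $K$ is a connected subgraph of $G$
    containing all vertices outside $W$, then $G-E(K)$ is a forest.
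  \end{enumerate}
\end{observation}

\begin{proof}
  Part (i) follows from Lemma~\ref{l:BW} applied to $G_0$. Part (ii)
  holds because the cycle of $G_0$ corresponding to $C$ is separating.
  For (iii), form $K_0\subseteq G_0$ from $K$ by suppressing $x$ if
  $K$ contains both edges at $x$, and by deleting $x$ (if present)
  otherwise. Then $K_0$ satisfies the hypothesis of Lemma~\ref{l:BW}
  in $G_0$, and a cycle of $G-E(K)$ would give a cycle of
  $G_0-E(K_0)$.
\end{proof}

By a \emph{pair} we mean an ordered pair $(A,S)$ of disjoint subsets
of $V(G)$ with $A\subseteq W$.

\begin{lemma}\label{l:count}
  Every pair $(A,S)$ with $S\neq\emptyset$ satisfies
  \[
    \sum_{a\in A}\bigl(2-d_{G-S}(a)\bigr)\leq 2|S|-1.
  \]
\end{lemma}

\begin{proof}
  Suppose not. A vertex $a\in A\setminus\{x\}$ with
  $d_{G-S}(a)=i\leq 1$ sends at least $3-i$ edges to $S$; select $3-i$
  of them. If $x\in A$ and both edges at $x$ go to $S$, select these
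  as well. Let $H$ be the bipartite graph consisting of $S$, the
  selected edges, and the set $X$ of their ends in $A$.

  A vertex $a\in X\setminus\{x\}$ contributes $d_H(a)-1$ to the sum in
  the lemma, and a vertex of $A\setminus(X\cup\{x\})$ contributes at
  most $0$. The vertex $x$ contributes $2=(d_H(x)-1)+1$ if $x\in X$,
  and at most $1$ otherwise. Therefore
  \begin{equation}\label{eq:dense}
    \sum_{a\in X}\bigl(d_H(a)-1\bigr)\geq 2|S|-1.
  \end{equation}
  Some component of $H$ also satisfies \eqref{eq:dense}. From now on,
  let $H$ denote this component, and let $X$ and $S$ denote its parts.
  Let $X_3$ be the set of vertices of $X$ with degree $3$ in $H$, and
  let $X_2=X\setminus(X_3\cup\{x\})$.

  Call a component of $G-E(H)$ \emph{loose} if it meets $X_2$ but not
  $S\cup X_3$. A loose component $R$ contains at least two vertices of
  $X_2$. Indeed, let $a\in V(R)\cap X_2$. Since $d_G(a)\geq 3$, the
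  graph $R-a$ is nonempty, and since $a$ is not a cutvertex of $G$, it
  contains a vertex of $H$. This vertex is not $x$, because if
  $x\in X$, then $x$ is isolated in $G-E(H)$. So it belongs to $X_2$.

  For each loose component $R$, add to $H$ a new vertex $z_R$ joined
  to two vertices of $V(R)\cap X_2$. Call the resulting graph $H^+$,
  and let $Y$ consist of $S$ and the new vertices. Each new vertex
  increases the left side of \eqref{eq:dense} by $2$, so
  Lemma~\ref{l:split} applies to $H^+$. We obtain a set $J\subseteq X$
  such that $H^+[J\cup Y]$ is connected, and a cycle $C$ in $H^+-J$.
  Each $z_R$ has degree $2$ and has a neighbour in $J$, so it is not
  on $C$. Thus $C$ is a cycle of $H$, and hence of $G$.

  The graph $G-E(C)$ contains all loose components and all edges of
  $H$ incident with $J$. As $H^+[J\cup Y]$ is connected, one component
  $L$ of $G-E(C)$ contains $S$ and all loose components. Every vertex
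  of $X_3$ is joined to $S$ by an edge outside $C$, so
  $X_3\subseteq V(L)$. Every vertex of $X_2$ lies in a component of
  $G-E(H)$ that is loose or meets $S\cup X_3$, so
  $X_2\subseteq V(L)$. Hence $V(C)\setminus\{x\}\subseteq V(L)$,
  contrary to Observation~\ref{obs:G}(ii).
\end{proof}

An \emph{odd component} of a pair $(A,S)$ is a component $D$ of
$G-(A\cup S)$ such that $V(D)\subseteq W$ and $m(D,A)$ is odd. Let
$q(A,S)$ be the number of odd components, and define
\[
  \sigma(A,S)=2|S|-2|A|+\sum_{a\in A}d_{G-S}(a)-q(A,S).
\]
The pairs $(\emptyset,\emptyset)$ and $(\{x\},\emptyset)$ are
\emph{trivial}. Since $G$ and $G-x$ are connected and contain a vertex
outside $W$, both trivial pairs have $\sigma=0$.

\begin{lemma}\label{l:surplus}
  Every nontrivial pair $(A,S)$ satisfies $\sigma(A,S)\geq 1$.
\end{lemma}

\begin{proof}
  Call a nontrivial pair \emph{bad} if $\sigma\leq 0$, and suppose
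  that a bad pair exists.

  \begin{claim}\label{cl:trees}
    There is a bad pair all of whose odd components are trees.
  \end{claim}
  \begin{claimproof}
    Choose a bad pair $(A,S)$ with $|A\cup S|$ minimum, and let $D$ be
    one of its odd components. Let $K_1,\dots,K_t$ be the components
    of $G-V(D)$. Each of them contains a neighbour of $D$, and all
    neighbours of $D$ lie in $A\cup S$. Put $A_i=A\cap V(K_i)$ and
    $S_i=S\cap V(K_i)$.

    We show that at most one $K_i$ is different from the single vertex
    $x$. We may assume that $t\geq 2$, so that none of the pairs
    $(A_i,S_i)$ is bad. For $a\in A_i$ we have
    $d_{G-S_i}(a)=d_{G-S}(a)$, and every odd component of $(A,S)$
    other than $D$ is an odd component of the pair $(A_i,S_i)$ for
    which it lies in $K_i$. Consequently,
    \[
      \sum_{i=1}^t\sigma(A_i,S_i)\leq\sigma(A,S)+1\leq 1,
    \]
    and at most one of these pairs is nontrivial. If $(A_i,S_i)$ is
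    trivial, then $x$ is the only neighbour of $D$ in $K_i$. As $x$ is
    not a cutvertex, $V(K_i)=\{x\}$.

    It follows that a single component $K_j$ contains all vertices
    outside $W$. Since $D\subseteq G-E(K_j)$,
    Observation~\ref{obs:G}(iii) shows that $D$ is a tree.
  \end{claimproof}

  \begin{claim}\label{cl:noodd}
    There is a bad pair with no odd component.
  \end{claim}
  \begin{claimproof}
    Among the pairs given by Claim~\ref{cl:trees}, choose $(A,S)$ with
    $|A\cup S|$ maximum. Suppose that it has an odd component $D$, and
    let $n=|V(D)|$.

    If $m(D,A)=1$, then $\sum_{v\in V(D)}d_{G-S}(v)=2n-1$. Moving
    $V(D)$ into $A$ removes one odd component and does not affect the
    others. It therefore changes $\sigma$ by $-2n+(2n-1)+1=0$,
    contrary to the choice of $(A,S)$.

    Thus $m(D,A)\geq 3$. Root the tree $D$ arbitrarily. Choose a
    vertex $c$ as far from the root as possible such that $c$ and its
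    descendants together send at least two edges to $A$. Let $p$ be
    the number of components of $D-c$ that send an odd number of edges
    to $A$. The subtree at each child of $c$ sends at most one edge to
    $A$, so $m(c,A)+p\geq 2$. As $m(c,A)+p$ has the parity of
    $m(D,A)$, it is at least $3$. Therefore
    \[
      \sigma(A,S\cup\{c\})=\sigma(A,S)+2-m(c,A)-(p-1)\leq\sigma(A,S).
    \]
    The odd components of $(A,S\cup\{c\})$ are again trees, so this
    too contradicts the choice of $(A,S)$.
  \end{claimproof}

  Let $(A,S)$ be as in Claim~\ref{cl:noodd}. Then
  $\sigma(A,S)=2|S|-\sum_{a\in A}(2-d_{G-S}(a))$. If $S\neq\emptyset$,
  this is at least $1$ by Lemma~\ref{l:count}. If $S=\emptyset$, it is
  at least $|A\setminus\{x\}|\geq 1$. In both cases we have a
  contradiction.
\end{proof}

Lemma~\ref{l:surplus} leaves one unit to spare. We now spend it
repeatedly to build the tree.

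\begin{thm}\label{t:forest}
  The graph $G$ has a spanning tree with no leaf in $W$.
\end{thm}

\begin{proof}
  Call a set $U\subseteq V(G)$ \emph{admissible} if $G[U]$ has a
  spanning $2$-regular subgraph and $G-U$ has a spanning forest in
  which every vertex of $W\setminus U$ has degree at least $2$. The
  first requirement is void for $U=\emptyset$. Since every forest of
  $G$ extends to a spanning tree, we need to show that $\emptyset$ is
  admissible. For this it suffices to prove the following: if $U=V(G)$
  or $U$ is a nonempty admissible set, then some proper subset of $U$
  is admissible.

  Fix such a set $U$, and note that $G[U]$ contains a cycle. Call the
  components of $G-U$ \emph{islands}. By extending the given forest,
  we obtain a spanning tree of each island with all its vertices from
  $W$ of degree at least $2$. Let $G^*$ arise from $G$ by contracting
  each island to a single vertex, which we also call an island. Edges
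  inside islands are deleted and all other edges are kept. A vertex of
  $G^*$ is \emph{free} if it is an island or belongs to
  $U\setminus W$.

  \begin{claim}\label{cl:two}
    There are at least two free vertices.
  \end{claim}
  \begin{claimproof}
    By Observation~\ref{obs:G}(i) there is at least one. If there is
    only one, then it corresponds to a connected subgraph $K$ of $G$
    that contains all vertices outside $W$ and no edge of $G[U]$. This
    contradicts Observation~\ref{obs:G}(iii).
  \end{claimproof}

  Choose a free vertex $k$, taking an island if $U\neq V(G)$. For
  $v\in V(G^*)$, define
  \[
    \bigl(g(v),f(v)\bigr)=
    \begin{cases}
      (2,2) & \text{if $v\in U\cap W$,}\\
      (1,1) & \text{if $v=k$,}\\
      (0,1) & \text{if $v$ is an island and $v\neq k$,}\\
      (0,2) & \text{if $v\in U\setminus W$ and $v\neq k$.}
    \end{cases}
  \]

  \begin{claim}\label{cl:factor}
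    The graph $G^*$ has a $(g,f)$-factor.
  \end{claim}
  \begin{claimproof}
    Let $\eta(A,S)$ be the left side of \eqref{eq:Lovasz} for $G^*$,
    and say that a component is \emph{counted} if it contributes to
    $h(A,S)$. If the claim is false, then by Theorem~\ref{t:Lovasz}
    there are disjoint sets $A,S\subseteq V(G^*)$ with $\eta(A,S)<0$.
    Choose them with $|A|$ minimum.

    We first show that $A\subseteq U\cap W$. Suppose that $v\in A$ is
    free. Let $d=d_{G^*-S}(v)$, and let $p\leq d$ be the number of
    counted components adjacent to $v$. Removing $v$ from $A$ changes
    $\eta$ by $g(v)-d+p-\varepsilon$, where $\varepsilon=1$ if the new
    component $D$ containing $v$ is counted, and $\varepsilon=0$
    otherwise. The change could be positive only if $v=k$ and $p=d$.
    In that case, $k$ has no neighbour in $A$, and $D$ consists of $k$
    and $p$ counted components $D_1,\dots,D_p$, each joined to $k$ by
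    one edge. Hence $g=f$ on $V(D)$, and
    \[
      f(V(D))+m(D,A\setminus\{k\})
      =1+\sum_{i=1}^p\bigl(f(V(D_i))+m(D_i,A)-1\bigr)
    \]
    is odd. So $\varepsilon=1$, and the change is $0$. In all cases
    this contradicts the choice of $A$.

    Let $q'$ be the number of counted components not containing $k$.
    Each of them lies in $U\cap W$ and sends an odd number of edges to
    $A$. Also, $h(A,S)\leq q'+1$.

    Next we show that $S\subseteq U$. This is clear if $U=V(G)$, so
    assume that $U$ is admissible and $k$ is an island. Let
    $S'=S\cap U$. The $q'$ components above are components of
    $G[U]-(A\cup S')$. Since $G[U]$ has a spanning $2$-regular
    subgraph, Theorem~\ref{t:Lovasz} gives
    \[
      2|S'|-2|A|+\sum_{a\in A}d_{G[U]-S'}(a)-q'\geq 0.
    \]
    We have $f(S)=2|S'|+|S\setminus U|$ and
    $d_{G^*-S}(a)\geq d_{G[U]-S'}(a)$ for $a\in A$. Thus
    $0>\eta(A,S)\geq|S\setminus U|-1$, and $S\subseteq U$.

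    Now $(A,S)$ is a pair in $G$, and $d_{G^*-S}(a)=d_{G-S}(a)$ for
    $a\in A$. As $A\cup S$ contains no island, the $q'$ components are
    odd components of this pair. If $k\in S$, then $f(S)=2|S|-1$ and
    $h(A,S)=q'$. If $k\notin S$, then $f(S)=2|S|$ and
    $h(A,S)\leq q'+1$. In either case,
    \[
      0>\eta(A,S)\geq\sigma(A,S)-1.
    \]
    By Lemma~\ref{l:surplus}, $S=\emptyset$ and $A\subseteq\{x\}$.
    Then $G^*-A$ is connected, and by Claim~\ref{cl:two} it contains a
    vertex at which $g<f$. So no component is counted and
    $\eta(A,S)=0$, a contradiction.
  \end{claimproof}

  Let $B$ be a $(g,f)$-factor of $G^*$. Its components are cycles and
  paths, possibly trivial ones. Islands have degree at most $1$ in
  $B$, so the cycles lie in $G[U]$. Let $U'$ be the set of their
  vertices. The component of $B$ containing $k$ is a path with at
  least one edge. Since no two islands are adjacent, this path
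  contains a vertex of $U$, and so $U'\neq U$.

  The paths of $B$ and the spanning trees of the islands together form
  a spanning forest of $G-U'$. In this forest, a vertex of
  $W\setminus U$ has degree at least $2$ by the choice of the trees,
  and a vertex of $W\cap(U\setminus U')$ has degree $2$ by the
  definition of $g$ and $f$. Hence $U'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $G$ now be any connected fragile graph with at least one edge,
  and let $e$ be the prescribed edge. We claim that each block has a
  spanning tree whose leaves have degree at most $2$ in the block, and
  which contains $e$ if the block does. This is clear for a block
  consisting of one edge. Any other block is $2$-connected and
  fragile. We apply Theorem~\ref{t:forest} to it, with $e$ or (if $e$
  is not in the block) an arbitrary edge. The resulting tree contains
  both edges at the subdividing vertex, and suppressing this vertex
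  gives the required tree.

  The union $T$ of these trees is a spanning tree of $G$ containing
  $e$. A leaf of $T$ lies in only one block, so its degree in $G$ is
  at most $2$.
\end{proof}

\section{Half of the edges at each vertex}

Theorem~\ref{t:half} needs no factor theory. Its proof only splits off
edges and applies Lemma~\ref{l:BW}.

\begin{proof}[Proof of Theorem~\ref{t:half}]
  It is enough to show that every fragile graph $G$, connected or not,
  has a spanning forest $F$ with $d_F(v)\geq\lfloor d_G(v)/2\rfloor$
  for all $v$. Call such a forest \emph{good}, and let $G$ be a
  counterexample with as few edges as possible and no isolated
  vertices. If $G$ had a bridge, we could add it to a good forest of
  the remaining graph. Hence all degrees in $G$ are at least $2$.

  \begin{claim}\label{cl:nbrs}
    Every vertex of degree $2$ has two distinct neighbours, and both
    have degree at least $4$.
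  \end{claim}
  \begin{claimproof}
    Let $su$ and $sw$ be the edges at a vertex $s$ of degree $2$.
    Suppose that $u=w$ or $d_G(u)\leq 3$. Let $F'$ be a good forest of
    $G-s$; we may take it maximal, so that it contains all bridges of
    $G-s$. Let $F$ be obtained from $F'$ by adding $s$ and the edge
    $sw$. The required bound holds at $s$. It holds at $w$, since
    $d_{G-s}(w)\geq d_G(w)-2$. If $u\neq w$, then $u$ has degree $1$
    or $2$ in $G-s$, so $d_{F'}(u)\geq 1=\lfloor d_G(u)/2\rfloor$.
    Thus $F$ is good, a contradiction.
  \end{claimproof}

  \begin{claim}\label{cl:once}
    No vertex has two neighbours of degree $2$.
  \end{claim}
  \begin{claimproof}
    Suppose that $v$ has two such neighbours $s$ and $t$. Let $a$ and
    $b$ be the other neighbours of $s$ and $t$, respectively. By
    Claim~\ref{cl:nbrs}, $a,b\notin\{s,t,v\}$, though possibly $a=b$.
    Form $G'$ from $G-\{s,t\}$ by adding a new vertex $z$ and edges
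    $za$ and $zb$.

    The graph $G'$ is fragile. Indeed, a cycle through $z$ is
    separating because $z$ has degree $2$. A cycle $C$ avoiding $z$ is
    a cycle of $G$, and a path of $G'-E(C)$ between two vertices of
    $C$ yields a walk in $G-E(C)$ when $azb$ is replaced by $asvtb$.
    So $C$ is separating in $G'$ as well.

    Let $F'$ be a good forest of $G'$. Replace $za$ by $sa$ and $zb$
    by $tb$, whenever these edges are in $F'$, to obtain a spanning
    forest $F''$ of $G$. If $F'$ contains only one of $za$ and $zb$,
    say $za$, then $t$ is isolated in $F''$, and we add the edge $vt$.
    If $F'$ contains both, then $s$ and $t$ lie in different
    components of $F''$, and we add an edge $vs$ or $vt$ that creates
    no cycle. In either case $s$ and $t$ have positive degree, and $v$
    has gained an edge. Since $d_G(v)=d_{G'}(v)+2$, the resulting
    forest is good, a contradiction.
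  \end{claimproof}

  By Claims~\ref{cl:nbrs} and~\ref{cl:once}, deleting all vertices of
  degree $2$ from $G$ leaves a nonempty fragile graph of minimum
  degree at least $3$. Each of its components contradicts
  Lemma~\ref{l:BW}.
\end{proof}

It remains to pass from fragile graphs to all graphs. We use the same
reduction as \cite{HKO}, with even subgraphs in place of $2$-regular
ones.

\begin{proof}[Proof of Corollaries~\ref{cor:all} and~\ref{cor:half}]
  Let $G$ be connected, and let $C$ be an even subgraph with as many
  edges as possible such that $G'=G-E(C)$ is connected. A
  non-separating cycle of $G'$ could be added to $C$, so $G'$ is
  fragile. In particular, $F=G'-E(T)$ is a forest for every spanning
  tree $T$ of $G'$.

  For Corollary~\ref{cor:all}, take $T$ from Theorem~\ref{main}. Each
  leaf of $T$ has degree at most $2$ in $G'$, and hence at most $1$ in
  $F$. Therefore $d_F(v)\geq 2$ implies $d_T(v)\geq 2$. If $G$ has
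  maximum degree at most $4$, this forces $d_F(v)=2$ and $d_G(v)=4$,
  as required.

  For Corollary~\ref{cor:half}, take $T$ from Theorem~\ref{t:half}.
  Then $d_T(v)\geq\lfloor d_{G'}(v)/2\rfloor$ and
  $d_F(v)\leq\lceil d_{G'}(v)/2\rceil$, and $d_{G'}(v)$ has the same
  parity as $d_G(v)$.
\end{proof}

\end{document}
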